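\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\perm}{Sym}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\newtheorem{con}{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Hamiltonian generating graphs]{Hamiltonian cycles in the generating graphs\\ of finite groups with non-zero spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with at least four elements. Breuer, Guralnick, Lucchini, Mar\'oti and Nagy conjectured that the generating graph of $G$ has a Hamiltonian cycle if and only if every proper quotient of $G$ is cyclic. We prove this conjecture with at most finitely many exceptions, and we show that an exception would have to be an almost simple group of Lie type which is not simple. In particular the generating graph of every non-abelian finite simple group has a Hamiltonian cycle.
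\end{abstract}
\maketitle

\section{Introduction}

Given a finite group $G$, let $\Gamma(G)$ denote its generating graph: the vertices are the non-identity elements of $G$, and distinct vertices $x,y$ are joined when $\langle x,y\rangle=G$. If $\Gamma(G)$ has no isolated vertices, then all the proper quotients of $G$ are cyclic. The converse, conjectured by Breuer, Guralnick and Kantor \cite{bgk}, was proved by Burness, Guralnick and Harper \cite{bgh}. In their study of the graphs $\Gamma_{a,b}(G)$, Acciarri and Lucchini \cite{al} extended this description of the groups with non-zero spread to an arbitrary number of generators. For 2-generator groups, the same condition on the quotients is expected to have a much stronger consequence.

\begin{con}[{\cite[Conjecture 1.6]{bglmn}}]\label{conj}
Let $G$ be a finite group with $|G|\geq 4$. Then $\Gamma(G)$ has a Hamiltonian cycle if and only if $G/N$ is cyclic for every non-trivial normal subgroup $N$ of $G$.
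\end{con}

Breuer, Guralnick, Lucchini, Mar\'oti and Nagy \cite{bglmn} proved their conjecture for soluble groups, for sufficiently large simple groups, for sufficiently large symmetric groups, and for the wreath products $S\wr C_n$ where $S$ is a sufficiently large simple group and $n$ is a prime power. They also checked the sporadic groups and many small groups by computer. The groups $\PSL_2(q)$ are treated in \cite{brham}, and Erdem \cite{erdem} settled the alternating and symmetric groups of degree at least $107$. The conjecture has remained open even for simple groups (see \cite[Section 3]{bur} for a survey).

\medskip

The aim of this paper is to prove that {\sl Conjecture \ref{conj} has at most finitely many counterexamples, and each of them is an almost simple group of Lie type which is not simple} (see Theorem \ref{main}). Thus {\sl the generating graph of a sufficiently large finite group has either an isolated vertex or a Hamiltonian cycle} (see Corollary \ref{dich}). No assumption on the order is needed in several important cases: {\sl $\Gamma(G)$ is Hamiltonian for every non-abelian finite simple group} (see Theorem \ref{simple}), {\sl for every symmetric group of degree at least $5$} (see Theorem \ref{sym}), and {\sl for every insoluble group with cyclic proper quotients whose socle is not simple} (see Theorem \ref{powers}). We do not obtain the whole conjecture: for the remaining almost simple groups of Lie type our argument is asymptotic, and we have not computed a bound for the order of a possible exception.

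\medskip

Earlier proofs rest on estimates for the degree sequence of $\Gamma(G)$. We look instead at the neighbourhoods of sets of vertices. In Section \ref{seccos} we combine P\'osa's rotations \cite{posa} with the symmetry of $\Gamma(G)$. The outcome is that, when generating pairs are abundant, a Hamiltonian cycle exists unless some union of conjugacy classes of vertices of small degree has very few neighbours. To exclude such a set we use the fact that if $x$ is adjacent to $s$, then it is adjacent to $xs$: so a single element $s$ provides many vertices with distinct neighbours. For simple and symmetric groups we combine this remark with a character estimate (Section \ref{secsim}). When the socle has several simple factors, we use one coordinate of $x$ to ensure generation and we let another one vary (Section \ref{secpow}).

\medskip

The strategy of building the cycle coset by coset already appears in \cite{bglmn}, and our treatment of diagonal subgroups is close to that in \cite{lumo} and \cite[Section 2]{bgh}. The main results that we quote are those of \cite{bgk,bgh,fgg,lumo,mqr}, which depend on the classification of the finite simple groups. We rely on published computer calculations, but no new ones are required.

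\section{Hamiltonian cycles and the cosets of the socle}\label{seccos}

In this section we fix the notation, recall some known results and obtain a sufficient condition for $\Gamma(G)$ to be Hamiltonian.

\medskip

Conjecture \ref{conj} holds for soluble groups by \cite[Proposition 1.1]{bglmn}. So, until the end of Section \ref{secpow}, {\sl $G$ is a finite insoluble group all of whose proper quotients are cyclic}. Then $G$ has a unique minimal normal subgroup $N=G'$, and $N\cong S^n$ for a non-abelian simple group $S$. We write
$$G/N=\langle gN\rangle,\qquad m=|G:N|,\qquad V_i=g^iN\quad (i\in\Z/m\Z).$$
The Tits group is counted among the groups of Lie type.

\begin{thm}[\cite{bglmn,brham}]\label{small}
The graph $\Gamma(G)$ is Hamiltonian if $|N|\leq 10^6$, if $G$ is simple and $|G|\leq 10^7$, if $N$ is sporadic, and if $N\cong\alt(d)$ with $d\leq 13$.
\end{thm}

\begin{thm}[{\cite[Theorems 1 and 3]{bgh}}]\label{spread}
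The graph $\Gamma(G)$ has no isolated vertices. If $G\not\cong\perm(6)$, then there exists $s\in G$ such that every vertex is adjacent to some conjugate of $s$.
\end{thm}

We call such an element $s$ a \emph{witness}. Since $s$ is adjacent to an element of $N$, the coset $sN$ generates $G/N$. Replacing $s$ by another generator of $\langle s\rangle$, we see that there is a witness in $V_1$. We will also use the following remark: if $S\leq\langle x,y\rangle\leq\aut(S)$, then only the identity of $\aut(S)$ centralizes both $x$ and $y$, and therefore
\begin{equation}\label{cent}
|C_B(y)|\leq |x^B|\quad\text{for every } B\leq\aut(S).
\end{equation}

The next lemma is a form of an argument of Gasch\"utz \cite{ga}.

\begin{lemma}\label{gasch}
Let $x\in V_i$ and assume $\gcd(i,j,m)=1$. The proportion $f(x)$ of the elements $y\in V_j$ with $\langle x,y\rangle\neq G$ does not depend on $j$. The average $\eps(G)$ of $f$ over $V_i$ does not depend on $i$.
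\end{lemma}

\begin{proof}
Let $x\in H\leq G$. Then $|H\cap V_j|=|H\cap N|$ if $HN=G$, and $H\cap V_j$ is empty otherwise. If $\mu_G$ is the M\"obius function of the subgroup lattice, we get
$$(1-f(x))|N|=\sum_{x\in H,\ HN=G}\mu_G(H)|H\cap N|.$$
The sum of this expression over $x\in V_i$ is $\sum_{HN=G}\mu_G(H)|H\cap N|^2$.
\end{proof}

So $1-\eps(G)$ is the probability that two random elements generate $G$, given that they generate it modulo $N$. Menezes, Quick and Roney-Dougal listed the almost simple groups for which this probability is at most $9/10$. We need the following consequence.

\begin{thm}[{\cite[Theorem 1.1]{mqr}}]\label{prob}
Assume $n=1$.
\begin{enumerate}
\item If $S\cong\alt(d)$ with $d\geq14$, or $S$ is of Lie type and $|S|>10^7$, then $\eps(G)\leq 1/10$.
\item We have $\eps(G)\leq 1/5$, unless $S$ is $\PSL_2(7)$, $\PSL_2(11)$ or $\alt(d)$ with $5\leq d\leq 8$.
\item If $S$ is $\alt(7)$ or $\alt(8)$, then $\eps(G)\leq 0.275$.
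\end{enumerate}
\end{thm}

If $X$ is a set of vertices of a graph $\Lambda$, we denote by $\Lambda(X)$ the set of the vertices having a neighbour in $X$. The following is an application of the method of \cite{posa}.

\begin{lemma}\label{rot}
A finite graph $\Lambda$ is Hamiltonian in each of the following cases.
\begin{enumerate}
\item $\Lambda$ has $v\geq 3$ vertices, and $|X\cup\Lambda(X)|\geq 3|X|$ for every set $X$ of vertices of degree at most $v/2$.
\item $\Lambda$ is bipartite, with two parts of size $v\geq 2$, and $|\Lambda(X)|\geq 2|X|$ for every set $X$ of vertices of degree at most $v/2$ contained in one of the parts.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses are preserved by adding edges (between the two parts, in the second case). So we may assume that $\Lambda$ is a counterexample to which no edge can be added. Then $\Lambda$ has a Hamiltonian path $P=w_1\cdots w_t$. If $w_t$ is adjacent to $w_i$, with $i<t-1$, then $w_1\cdots w_iw_tw_{t-1}\cdots w_{i+1}$ is again a Hamiltonian path; we call this operation a rotation. Let $R$ be the set of the last vertices of the paths obtained from $P$ by zero or more rotations, and let $R'$ be the set of the vertices which are next to an element of $R$ along $P$. Since $w_t\in R$, we have $|R'|<2|R|$.

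Let $w\notin R\cup R'$. An edge removed by a rotation has an end in $R$, so $w$ has the same neighbours along all our paths. If $w$ were adjacent to the last vertex of one of them, then its successor on that path would belong to $R$, giving $w\in R'$. Hence $\Lambda(R)\subseteq R\cup R'$, and $|R\cup\Lambda(R)|<3|R|$. In the second case $R$ lies in the part not containing $w_1$, so $\Lambda(R)\subseteq R'$ and $|\Lambda(R)|<2|R|$. In both cases $R$ must contain a vertex of degree greater than $v/2$.

Take a path ending at such a vertex, reverse it and repeat the argument. In this way we may assume that both $w_1$ and $w_t$ have degree greater than $v/2$. Consider the indices $i$ with $w_1$ adjacent to $w_{i+1}$, and those with $w_t$ adjacent to $w_i$. These are two subsets of a set of size at most $v$ (in the second case all these indices are odd), so they have a common element $i$. Then $w_1\cdots w_iw_t\cdots w_{i+1}w_1$ is a Hamiltonian cycle, a contradiction.
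\end{proof}

Put $\Gamma=\Gamma(G)$. We say that a vertex $x$ is \emph{strong} if $f(x)<1/2$, and \emph{weak} otherwise. Let $K$ be the group of the automorphisms of $G$ acting trivially on $G/N$; it contains the inner automorphisms.

\begin{defn}\label{obs}
Let $X\subseteq V_i$ be a non-empty $K$-invariant set of weak vertices.
\begin{enumerate}
\item $X$ is an obstruction of the first kind if $m\geq2$ and, for some $j\in\{i-1,i+1\}$, the set $Y=\Gamma(X)\cap V_j$ satisfies $|Y|<2|X|$.
\item $X$ is an obstruction of the second kind if $m$ is odd, $i=j=-1$, and the set $Y=\Gamma(X)\cap V_j$ satisfies $|X\cup Y|<3|X|$.
\end{enumerate}
\end{defn}

Whenever we deal with an obstruction, we keep the notation $i,j,Y$, we put $\alpha=|X|/|N|$ and $\beta=|Y|/|N|$, and we set $c=2$ for the first kind and $c=3$ for the second. For $x\in X$ we have $f(x)\geq 1/2$ and $f(x)\geq 1-\beta$, while $f(x)<1$ by Theorem \ref{spread}. Hence
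\begin{equation}\label{basic}
0<\beta<c\alpha,\qquad \alpha\leq 2\eps(G),\qquad \alpha(1-\beta)\leq\eps(G).
\end{equation}

\begin{prop}\label{crit}
If $\eps(G)<1/4$ and there is no obstruction, then $\Gamma(G)$ is Hamiltonian.
\end{prop}

\begin{proof}
First we show that the inequalities in Definition \ref{obs} fail for all sets of weak vertices in $V_i$, invariant or not. Let $\phi(X)$ denote either $|\Gamma(X)\cap V_j|-2|X|$ or $|X\cup(\Gamma(X)\cap V_j)|-3|X|$. We have
$$\phi(X_1\cup X_2)+\phi(X_1\cap X_2)\leq\phi(X_1)+\phi(X_2).$$
So the sets of weak vertices in $V_i$ on which $\phi$ attains its minimum are closed under unions, and the largest of them is $K$-invariant. If the minimum were negative, this set would be an obstruction.

If $m=1$, the conclusion follows from Lemma \ref{rot}(1). Assume $m\geq 2$. Since $\eps(G)<1/4$, more than half of the elements of each $V_i$ are strong. We divide $G$ into the blocks $V_0\cup V_1$, $V_2\cup V_3,\dots$, the last block being $V_{m-1}$ alone if $m$ is odd. On a block made of two cosets we consider the bipartite graph formed by the edges of $\Gamma$ between them; in the first block we also join the identity to all the strong elements of $V_1$. On a block made of one coset we consider the induced subgraph. By Lemma \ref{rot}, each block has a Hamiltonian cycle. Removing the identity from the first one, we obtain a path $w_1\cdots w_{2|N|-1}$ in $\Gamma$, whose ends are strong elements of $V_1$.

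Suppose $m=2$. The last vertex is adjacent to $w_k$ for more than $|N|/2$ even indices $k$. The vertex $w_1$ has more than $|N|/2$ neighbours in $V_1$, so it is adjacent to $w_{k+1}$ for more than $|N|/2$ even indices $k$. Some $k$ has both properties, and we get a Hamiltonian cycle as at the end of the proof of Lemma \ref{rot}.

Suppose $m\geq3$. We extend the path one block at a time. Assume that it ends at a strong vertex $w\in V_{2k-1}$. Orient the cycle of the next block, and let $z^-$ be the predecessor of $z\in V_{2k}$. If $z$ is adjacent to $w$, we can continue the path from $z$ to $z^-$ through the whole block. This is possible for more than half of the elements $z\in V_{2k}$, and $z\mapsto z^-$ is a bijection from $V_{2k}$ to a coset of $N$. If the block is not the last one, we may therefore choose $z$ with $z^-$ strong. If it is the last one, we may choose $z$ with $z^-$ adjacent to $w_1$, since $w_1$ is adjacent to more than half of the elements of $V_{m-1}$. This closes the cycle.
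\end{proof}

\section{Almost simple groups}\label{secsim}

In this section we assume $n=1$. We deal first with the simple groups, then with the symmetric groups, and finally with the large groups of Lie type.

\medskip

For $s\in G$, let $\lambda(s)$ be the maximum of $|\chi(s)|/\chi(1)$, where $\chi$ runs over the non-linear irreducible characters of $G$. The next statement is an instance of the expander mixing lemma \cite{ac}.

\begin{lemma}\label{mix}
Let $X$ be an obstruction, let $s\in V_{j-i}$ and let $p$ be the proportion of the elements of $X$ adjacent to $s$. Then
$$p\leq\beta+\lambda(s)\sqrt{(1-\beta)(c-\beta)}.$$
\end{lemma}

\begin{proof}
We work in $\mathbb CG$, with the inner product for which $G$ is an orthonormal basis, and we identify a subset with the sum of its elements. Let $z=s^G/|s^G|$. Every conjugate $s'$ of $s$ is adjacent to $p|X|$ elements $x\in X$, and for these we have $xs'\in Y$. So $p|X|\leq\langle Xz,Y\rangle$.

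The coefficients of $\xi=X-\alpha V_i$ and of $\zeta=Y-\beta V_j$ have sum zero on each coset of $N$. Hence $\langle Xz,Y\rangle=\alpha\beta|N|+\langle\xi z,\zeta\rangle$, and $\xi$ lies in the sum of the Wedderburn components corresponding to the non-linear characters. These components are mutually orthogonal, and $z$ acts on them as the scalars $\chi(s)/\chi(1)$. Since $\|\xi\|^2=\alpha(1-\alpha)|N|$ and $\|\zeta\|^2=\beta(1-\beta)|N|$, we obtain
$$p\alpha\leq\alpha\beta+\lambda(s)\sqrt{\alpha(1-\alpha)\beta(1-\beta)}.$$
It remains to notice that $\beta(1-\alpha)/\alpha<c-\beta$.
\end{proof}

\begin{lemma}\label{thresh}
In the situation of Lemma \ref{mix}, assume $\eps(G)\leq1/10$.
\begin{enumerate}
\item If $G$ is simple, then $\beta<0.12$. Moreover $\lambda(s)\leq1/3$ implies $p<2/3$, and $\lambda(s)\leq 4/35$ implies $p<13/42$.
\item If $X$ is of the first kind and $\lambda(s)\leq1/3$, then $p<2/3$.
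\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{basic} we have $\alpha\leq1/5$. Notice also that, for $\lambda(s)\leq1/3$, the bound in Lemma \ref{mix} is an increasing function of $\beta\in[0,0.28]$.

(1) Choose $x,y\in G$ at random. The elements $x,y,xy$ are uniformly distributed and pairwise independent, and any two of them generate the same subgroup. For each of the three, the probability that it lies in $X$ and that $\langle x,y\rangle\neq G$ is at least $\alpha(1-\beta)$. By inclusion and exclusion,
$$1/10\geq 3\alpha(1-\beta)-3\alpha^2>3\alpha(1-4\alpha).$$
The last expression exceeds $1/10$ for $1/25\leq\alpha\leq1/5$. So $\alpha<1/25$ and $\beta<0.12$. If $\lambda(s)\leq1/3$, then Lemma \ref{mix} gives $p\leq0.12+1.6\lambda(s)$, and both claims follow.

(2) From $\alpha(1-2\alpha)<1/10$ we deduce $\alpha<0.14$, so $\beta<0.28$. Therefore $p\leq0.28+\frac13\sqrt{0.72\cdot1.72}<2/3$.
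\end{proof}

For simple groups, suitable elements $s$ are provided by Breuer, Guralnick and Kantor.

\begin{thm}[{\cite[Theorem 1.1]{bgk}}]\label{thbgk}
Let $G$ be a non-abelian simple group with $|G|>10^7$. There exists $s\in G$ which is adjacent to at least $13/42$ of the elements of each non-trivial conjugacy class. One can replace $13/42$ by $2/3$, unless $G$ is $\Sp_{2r}(2)$, $\Omega_7(3)$, $\Omega_8^+(2)$ or $\PO_8^+(3)$.
\end{thm}

We need some information on the elements chosen in the proof of this theorem when $G$ is of Lie type (see \cite{bgk}, and \cite[Table 1]{brprob} for the small classical groups). If $G$ is linear, unitary, symplectic or orthogonal of even dimension, then $s$ is semisimple. If $G$ is exceptional and is not the Tits group, then $s$ is regular semisimple. In $\Sp_{2r}(2)$ the element $s$ is irreducible, and in the unitary groups it acts irreducibly either on the natural module or on a non-degenerate hyperplane. Finally, in the groups of Table \ref{tsmall} it generates a self-centralizing subgroup of the order shown. In both tables $\delta$ denotes the smallest degree of a non-trivial irreducible character of $G$; the bounds for $\delta$ come from \cite{tz} and \cite{atlas}.

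\begin{table}[ht]
\caption{Some small groups}\label{tsmall}
\begin{tabular}{lcc|lcc}
\hline
$G$&$|s|$&$\delta\geq$&$G$&$|s|$&$\delta\geq$\\
\hline
$\PSU_5(2)$&11&10&$\Omega_{10}^+(2)$&45&128\\
$\PSp_6(3)$&14&13&$\Omega_{10}^-(2)$&33&128\\
$\PSp_8(3)$&41&40&${}^3D_4(2)$&13&26\\
$\Omega_8^-(2)$&17&32&$\Omega_7(3)$&14&78\\
$\PO_8^-(3)$&41&243&$\PO_8^+(3)$&20&243\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Classical groups with $|G|>10^7$ and $G\neq\Omega_8^+(2)$}\label{tgen}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
$G$&$|C_G(s)|\leq$&$\delta\geq$\\
\hline
$\PSL_2(q)$&$q+1$&$(q-1)/2$\\
$\PSL_{r+1}(q)$, $r\geq2$&$(q+1)^r$&$(q^{r+1}-q)/(q-1)$\\
$\PSU_{r+1}(q)$, $r\geq 2$, $q\geq3$&$(q+1)^r$&$(q^{r+1}-q)/(q+1)$\\
$\PSU_{r+1}(2)$&$2^r+1$&$(2^{r+1}-2)/3$\\
$\PSp_{2r}(q)$, $r\geq 2$, $q$ odd&$(q+1)^r$&$(q^r-1)/2$\\
$\Sp_{2r}(q)$, $r\geq 2$, $q\geq4$ even&$(q+1)^r$&$(q^r-1)(q^r-q)/(2q+2)$\\
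$\Sp_{2r}(2)$&$2^r+1$&$(2^r-1)(2^{r-1}-1)/3$\\
$\Omega_{2r+1}(q)$, $r\geq3$, $q$ odd&$q^r(q^r+1)/2$&$q^{r-1}(q^{r-1}-1)$\\
$\PO^\pm_{2r}(q)$, $r\geq4$&$(q^4+q^3)^{r/2}$&$q^{2r-3}$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{lie}
Let $G\neq\Omega_8^+(2)$ be a simple group of Lie type with $|G|>10^7$, and let $s$ be as above. Then $\lambda(s)\leq1/3$. If $G$ is $\Sp_{2r}(2)$, $\Omega_7(3)$ or $\PO_8^+(3)$, then $\lambda(s)\leq4/35$.
\end{lemma}

\begin{proof}
In the Tits group we have $\lambda(x)\leq1/3$ for every $x\neq1$ (see \cite{atlas}). In the other cases we use the inequality
\begin{equation}\label{orth}
\lambda(s)\leq\sqrt{|C_G(s)|-1}\,/\,\delta,
\end{equation}
which follows from the second orthogonality relation. It settles the groups of Table \ref{tsmall}.

Let $r$ be the rank of the ambient algebraic group and $q$ the usual parameter (for Suzuki and Ree groups, $q^2$ is the order of the field). The order of $C_G(s)$ is at most the order of the centralizer of a preimage of $s$ in the simply connected version of $G$. If $s$ is regular semisimple, that centralizer is a maximal torus, so $|C_G(s)|\leq(q+1)^r$. For the remaining exceptional groups we have $\delta\geq3(q+1)^{r/2}$ by \cite{lub}, and we are done.

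Let $G$ be classical, with natural module $M$. We verify the second column of Table \ref{tgen}. For $\PSU_{r+1}(2)$ and $\Sp_{2r}(2)$ it follows from the description of $s$. For $\Omega_{2r+1}(q)$ we apply \eqref{cent}, recalling that $s$ is a witness and taking for $x$ the negative of a reflection. In the other cases choose a long root element $x$ adjacent to $s$, and lift $x$ and $s$ to matrices, with $x$ unipotent. The $\langle s\rangle$-submodule generated by $[M,x]$ is invariant under $x$ and $s$, so it coincides with $M$. If $G$ is linear, unitary or symplectic, then $\dim[M,x]=1$; hence $s$ has distinct eigenvalues and is regular. If $G=\PO^\pm_{2r}(q)$, then $\dim[M,x]=2$, so the eigenvalues of $s$ have multiplicity at most $2$. The centralizer of a preimage of $s$ in the algebraic spin group is then a connected reductive group with $k\leq r/2$ simple factors, all of type $A_1$, and $|C_G(s)|\leq(q+1)^{r-k}q^{3k}\leq(q^4+q^3)^{r/2}$.

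The bounds in Table \ref{tgen} give $9(|C_G(s)|-1)\leq\delta^2$ for every classical group of order greater than $10^7$ which is neither $\Omega_8^+(2)$ nor in Table \ref{tsmall}. For $\Sp_{2r}(2)$ we have $r\geq4$, and they give $\lambda(s)\leq4/35$.
\end{proof}

\begin{lemma}\label{cycles}
Let $G$ be $\alt(d)$ or $\perm(d)$, with $d\geq14$. If $s\in G$ has at most three cycles, fixed points included, then $\lambda(s)\leq1/3$.
\end{lemma}

\begin{proof}
The irreducible characters of degree $d-1$ satisfy $|\chi(s)|\leq1$. The other non-linear ones have degree at least $d(d-3)/2$ (see \cite{ras}). Since $|C_G(s)|\leq6(d/3)^3$, for these we have $|\chi(s)|/\chi(1)\leq2\sqrt{2d}/(3(d-3))<1/3$.
\end{proof}

\begin{thm}\label{simple}
The generating graph of every non-abelian finite simple group is Hamiltonian.
\end{thm}

\begin{proof}
By Theorem \ref{small} we may assume that $G$ is alternating of degree at least $14$, or of Lie type and of order greater than $10^7$. So $\eps(G)\leq1/10$, and by Proposition \ref{crit} it suffices to show that there is no obstruction. Assume that $X$ is one, and let $s$ be as in Theorem \ref{thbgk}.

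If $G=\Omega_8^+(2)$, then $s$ has order $15$ (see \cite[Table 1]{brprob}). The elements of order $15$ are self-centralizing and form three classes, which are permuted transitively by $\aut(G)$ (see \cite{atlas}). Since $Y$ contains $s$ and is invariant under $K=\aut(G)$, we get $\beta\geq1/5$, against Lemma \ref{thresh}(1). For the other groups of Lie type, Theorem \ref{thbgk} and Lemma \ref{lie} contradict Lemma \ref{thresh}(1). If $G$ is alternating, then $s$ generates a transitive group together with a 3-cycle, so it has at most three cycles, and we conclude in the same way using Lemma \ref{cycles}.
\end{proof}

\begin{thm}\label{sym}
The generating graph of $\perm(d)$ is Hamiltonian for every $d\geq5$.
\end{thm}

\begin{proof}
We may assume $d\geq14$, so $\eps(G)\leq1/10$. We first choose two cycle types. If $d\geq18$, there is a prime $\ell$ with $d/2<\ell\leq d-7$. Indeed one of $11,13,17$ works for $d\leq28$, while for $d\geq29$ the interval $(d/2,d]$ contains at least four primes \cite{ram}, at most three of which exceed $d-7$. We take the types $(\ell,d-\ell)$ and $(\ell,3,d-\ell-3)$. For $d=14,15,16,17$ we take, respectively,
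$$(5,9),\ (5,3,6);\qquad(7,8),\ (7,3,5);\qquad(7,9),\ (7,3,6);\qquad(7,10),\ (7,4,6),$$
and we denote by $\ell$ the first entry. The two types have opposite parities, and in each of them the lengths are distinct and at least $3$.

Let $s$ have one of these types and let $H$ be a transitive group containing $s$. Some power of $s$ is an $\ell$-cycle. If $H$ were imprimitive, the support of this cycle would lie in a block. As $\ell>d/3$, there would be two blocks, both fixed by $s$, and $d/2$ would be a sum of cycle lengths of $s$, which is not the case. So $H$ is primitive, and $H\geq\alt(d)$ by Jordan's theorem.

Now assume that $X$ is an obstruction; it is of the first kind. It is not the class of the transpositions, since otherwise \eqref{cent} would give $|Y|\geq2(d-2)!\geq2|X|$. So $X$ contains an element $x$ having either a cycle of length at least $3$ or two cycles of length $2$. Let $s'\in V_j$ have one of our two types. A suitable conjugate of $x$ connects all the cycles of $s'$, and so generates $G$ with $s'$. Thus $Y$ contains the class of $s'$. Since $|C_G(s')|\leq d^3/27$, we get $\beta\geq54/d^3$ and $\alpha>27/d^3$.

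Let $s$ be an odd permutation of one of our types. If $x\in X$ is not adjacent to $s$, then $\langle x,s\rangle$ is intransitive, so $x$ stabilizes the support of one of the cycles of $s$. The action of $G$ on the subsets of a given size has rank at most $d/2+1$. So, by the Cauchy--Schwarz inequality, the average over $X$ of the number of fixed subsets is at most $\sqrt{(d+2)/\alpha}$. Since $X$ is a normal subset, the proportion $p$ of its elements adjacent to $s$ satisfies
$$1-p\leq 3\binom d3^{-1}\sqrt{\frac{(d+2)d^3}{27}}=\frac{2\sqrt{3d(d+2)}}{(d-1)(d-2)}<\frac13.$$
This contradicts Lemmas \ref{thresh}(2) and \ref{cycles}. We conclude by Proposition \ref{crit}.
\end{proof}

We end this section with the only asymptotic step of the paper.

\begin{prop}\label{large}
If $G$ is almost simple, and $S$ is of Lie type and sufficiently large, then $\Gamma(G)$ is Hamiltonian.
\end{prop}

\begin{proof}
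Fulman, Garzoni and Guralnick \cite[Theorem 1.1]{fgg} proved that there is an absolute constant $\gamma>0$ with the following property: if $S$ is a large enough simple group of Lie type and $x,y\in\aut(S)$ with $x\neq1$, then $x$ and a random element of $Sy$ generate $\langle S,x,y\rangle$ with probability at least $\gamma$. So, by \eqref{basic}, an obstruction would satisfy $\gamma\leq\beta<6\eps(G)$. On the other hand $\eps(G)$ tends to $0$ as $|S|$ tends to infinity, by \cite[Theorem 1.1]{lumo}. Hence Proposition \ref{crit} applies when $|S|$ is large.
\end{proof}

The same two quoted results were used by Lucchini and Nemmi \cite{ln} to study the connectivity of the generating graph of a large almost simple group.

\section{Cyclic extensions of direct powers of simple groups}\label{secpow}

In this section we assume $n\geq2$ and we prove that $\Gamma(G)$ is always Hamiltonian. By Theorem \ref{small} we may assume that {\sl $|S|>1000$ if $n=2$}.

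\medskip

We write the elements of $\aut(S)\wr C_n$ in the form $(z_0,\dots,z_{n-1})\sigma^i$, with indices modulo $n$ and multiplication
$$(z_k)_k\,\sigma^i\cdot(z'_k)_k\,\sigma^j=(z_kz'_{k+i})_k\,\sigma^{i+j}.$$
Up to conjugation in $\aut(N)$, we have $g=(1,\dots,1,a)\sigma$ for some $a\in\aut(S)$. So $G\leq A\wr C_n$, where $A=\langle S,a\rangle$, and $g^n=(a,\dots,a)$. Theorem \ref{spread} and Lemma \ref{gasch} apply to $A$ as well as to $G$.

Let $\mathrm{k}(S)$ be the number of conjugacy classes of $S$, and put
$$\omega=|\out(S)|,\qquad\tau=\sqrt{\mathrm{k}(S)/|S|}.$$
Given $t$ cosets of $S$ in $A$, not necessarily distinct, consider the probability that independent random elements of these cosets generate a subgroup not containing $S$. We denote by $\eps_t$ the maximum of this probability over all choices of the cosets. Clearly $\eps_{t+1}\leq\eps_t$ and $\eps_{t+t'}\leq\eps_t\eps_{t'}$, while $\eps_2$ is the maximum of $\eps(B)$ for $S\leq B\leq A$.

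\begin{lemma}\label{num}
We have $\eps_3\leq0.09$, $\tau^2\leq0.09$, $\omega\tau^2\leq1/6$ and $\omega/|S|\leq1/30$. If $|S|>1000$, then
\begin{enumerate}
\item $\omega\tau^2\leq1/60$, $\omega/|S|\leq1/300$ and $\eps_2+\omega\tau<1/2$;
\item either $\eps_2\leq1/5$, or $\eps_2\leq0.275$ and $\eps_3\leq1/30$.
\end{enumerate}
\end{lemma}

\begin{proof}
If three elements generate a subgroup not containing $S$, then so do any two of them. Hence $\eps_3\leq\eps_2^{3/2}$ by the Loomis--Whitney inequality, and this is less than $0.09$ if $\eps_2\leq1/5$. For the six socles excluded in Theorem \ref{prob}(2), we bound $\eps_3$ by the largest of the sums $\sum_M|B:M|^{-2}$, where $S\leq B\leq A$ and $M$ runs over the classes of maximal subgroups of $B$ not containing $S$. By \cite{atlas}, these sums are less than $0.08$, and less than $1/30$ if $S$ is $\alt(7)$ or $\alt(8)$. This proves the first inequality and (2).

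We have $\mathrm{k}(S)\leq|S|^{0.41}$ by \cite{fg} and $\omega\leq\log_2|S|$ by \cite{kohl}. So $\tau^2\leq60^{-0.59}<0.09$, and for $|S|\geq2\cdot10^6$ we get $\omega\tau<0.3$ and $\omega\tau^2<1/60$. The smaller groups can be inspected directly. The largest value of $\omega\tau^2$ is $1/6$, attained by $\alt(5)$. Among those with $|S|>1000$, the largest value of $\omega\tau^2$ is $1/60$, attained by $\PSL_2(16)$, and the largest value of $\omega\tau$ is attained by $\PSL_3(4)$ and is less than $0.27$. Moreover $\omega\tau<0.12$ for $\alt(7)$ and $\alt(8)$. The remaining claims follow from Theorem \ref{prob} and from $\omega/|S|=\omega\tau^2/\mathrm{k}(S)\leq\omega\tau^2/5$.
\end{proof}

\begin{lemma}\label{roots}
Let $Z$ be a coset of $S$ in $\aut(S)$. The average of $1/|z^S|$ over $z\in Z$ is at most $\tau^2$, and no element has more than $\tau|S|$ square roots in $Z$.
\end{lemma}

\begin{proof}
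For each choice of the sign, the number of pairs $(z,u)\in Z\times S$ with $u^z=u^{\pm1}$ is at most $\sum_{u\in S}|C_S(u)|=\tau^2|S|^2$. The positive sign gives the first claim. The negative sign gives the second, since $(zu)^2=z^2$ if and only if $u^z=u^{-1}$.
\end{proof}

From now on $r$ denotes a prime divisor of $n$, $d=n/r$, and $h$ is the number of the prime divisors of $n$. We will use the inequalities
\begin{equation}\label{arith}
h\leq\lfloor n/3\rfloor,\qquad n-d\geq\lfloor n/3\rfloor+1\qquad(n\geq3).
\end{equation}
An \emph{$r$-diagonal subgroup} is a subgroup of the form
$$D=\{(u_k)_k\in N\mid u_{k+d}=u_k^{\varphi_k}\text{ for all }k\}\cong S^d,$$
where $\varphi_k\in\aut(S)$ and $\varphi_k\varphi_{k+d}\cdots\varphi_{k+(r-1)d}=1$ for all $k$. The automorphisms $\varphi_0,\dots,\varphi_{n-d-1}$ are arbitrary and determine the others. An element $(z_k)_k\sigma^i$ normalizes $D$ if and only if
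\begin{equation}\label{norm}
\varphi_{k+i}=z_k^{-1}\varphi_kz_{k+d}\quad\text{for all }k.
\end{equation}
For $i=0$ this reads $z_{k+d}=z_k^{\varphi_k}$. In particular $N_N(D)=D$. So $D$ has $|S|^{n-d}$ conjugates under $N$, obtained by letting $\varphi_0,\dots,\varphi_{n-d-1}$ vary independently in their cosets modulo $S$.

We call an $N$-class of $r$-diagonal subgroups \emph{relevant} if its members are normalized by elements of $V_1$. In that case \eqref{norm} shows that $\varphi_0S$ determines all the cosets $\varphi_kS$. So, for each $r$, there are at most $\omega$ relevant classes. A member of a relevant class is normalized by a random $y\in V_1$ with probability $|S|^{-(n-d)}$.

For $H\leq G$, let $H_0$ be the projection of $H\cap A^n$ on the coordinate $0$.

\begin{lemma}\label{diag}
If $H<G$, $HN=G$ and $H_0\geq S$, then $H$ normalizes an $r$-diagonal subgroup for some $r$. Consequently, for $x\in G$,
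\begin{equation}\label{split}
f(x)\leq f_0(x)+\omega\sum_{r}\rho_r(x),
\end{equation}
where $f_0(x)$ is the probability that $\langle x,y\rangle_0\not\geq S$ for a random $y\in V_1$, and $\rho_r(x)$ is the largest proportion of an $N$-class of $r$-diagonal subgroups normalized by $x$.
\end{lemma}

\begin{proof}
The derived subgroup of $H\cap A^n$ lies in $N$ and projects onto $S$ in the coordinate $0$. Since $H$ is transitive on the coordinates, $H\cap N$ is a proper subdirect subgroup of $S^n$. By Scott's lemma \cite{scott}, it is a product of full diagonal subgroups, supported on the parts of a partition of $\Z/n\Z$. This partition is invariant under translations, so its parts are the cosets of a non-trivial subgroup. That subgroup contains a subgroup of prime order $r$. The product of the projections of $H\cap N$ on the cosets of the latter is an $r$-diagonal subgroup normalized by $H$. Summing over the members of the relevant classes which are normalized by $x$, we obtain \eqref{split}.
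\end{proof}

\begin{lemma}\label{base}
We have $\eps(G)\leq\eps_3+\omega/|S|<1/8$, and every weak vertex belongs to $A^n$.
\end{lemma}

\begin{proof}
Let $x=(x_k)_k\sigma^i\in G$ and $y=(y_k)_k\sigma\in V_1$. Consider the graph on $\Z/n\Z$ with an edge $k\to k+i$ labelled $x_k$ and an edge $k\to k+1$ labelled $y_k$, for each $k$. The group $\langle x,y\rangle_0$ contains the product of the labels along any closed walk based at $0$, where a label is inverted if its edge is crossed backwards. In particular, if $x\in A^n$, it contains
\begin{equation}\label{loops}
y_0\cdots y_{n-1}\quad\text{and}\quad(y_0\cdots y_{k-1})x_k(y_0\cdots y_{k-1})^{-1}\quad(0\leq k\leq n-1).
\end{equation}
For random $x\in V_0$ and $y\in V_1$, these $n+1$ elements are independent and uniformly distributed in their cosets. So Lemma \ref{diag} and \eqref{arith} give
$$\eps(G)\leq\eps_{n+1}+\omega\sum_r|S|^{-(n-n/r)}\leq\eps_3+\omega/|S|<1/8.$$

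Now fix $x\notin A^n$. Let $\ell\geq2$ be the order of $\sigma^i$ and put $e=n/\ell$. The edges labelled by the entries of $x$ and by $y_0,\dots,y_{e-2}$ form a connected spanning subgraph. Once these labels are fixed, the other $n-e+1$ edges give independent elements of $\langle x,y\rangle_0$, uniformly distributed in their cosets. Hence $f_0(x)\leq\eps_2$ if $n=2$, and $f_0(x)\leq\eps_3$ if $n\geq3$.

By \eqref{norm}, an $r$-diagonal subgroup normalized by $x$ is determined by $\varphi_0,\dots,\varphi_{e-1}$. So, if $(r,\ell)\neq(2,2)$,
$$\rho_r(x)\leq|S|^{-(n-n/r-n/\ell)}\leq|S|^{-\lceil n/6\rceil}.$$
Since $h\leq2\lceil n/6\rceil$, the sum of these terms is at most $2/|S|$. If $r=\ell=2$, then $\varphi_{k+i}=\varphi_k^{-1}$, and \eqref{norm} becomes $(\varphi_kx_{k+d})^2=x_kx_{k+d}$. Thus $\rho_2(x)\leq\tau^{n/2}$ by Lemma \ref{roots}. From \eqref{split} and Lemma \ref{num} we conclude that $f(x)\leq\eps_2+\omega\tau<1/2$ if $n=2$, and $f(x)\leq\eps_3+\omega\tau^2+2\omega/|S|<1/2$ if $n\geq3$.
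\end{proof}

In the next three lemmas we assume that $X\subseteq V_i$ is an obstruction. By Lemma \ref{base}, $n$ divides $i$. So $X$ is of the first kind, and $V_i=(bS)^n$ with $b=a^{i/n}$. Replacing $X$ and $Y$ by $X^{-1}$ and $Y^{-1}$ if necessary, we may assume $j=i+1$.

The map $(y_k)_k\sigma\mapsto y_0\cdots y_{n-1}$ sends $V_j$ onto $b^naS$, and all its fibres have the same size. Two elements $y,y'$ in the same fibre are conjugate under the element of $N$ defined by $u_0=1$ and $u_{k+1}=y_k^{-1}u_ky'_k$. Hence $Y$ is the preimage of a non-empty set $T\subseteq b^naS$, and $|T|=\beta|S|$. Let $P$ be the image of $X$ under the projection $(x_0,\dots,x_{n-1})\mapsto(x_0,\dots,x_{n-2})$, and put $\pi=|P|/|S|^{n-1}$. We will show that $P$ is small and that the fibres of $X$ over $P$ are not much larger than $T$.

\begin{lemma}\label{proj}
We have $\pi(1-\beta)\leq\eps_n+\omega\sum_r\tau^{2(n-n/r)}$.
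\end{lemma}

\begin{proof}
For $x\in V_i$, let $f_1(x)\geq f_0(x)$ be the probability, for a random $y\in V_1$, that the elements \eqref{loops}, with the one corresponding to $k=n-1$ omitted, generate a subgroup not containing $S$. The conditions $x_{k+d}=x_k^{\varphi_k}$ show that $\rho_r(x)\leq\prod_{k=0}^{n-d-1}|x_k^S|^{-1}$. So, by \eqref{split},
$$f(x)\leq f_1(x)+\omega\sum_r\ \prod_{0\leq k<n-n/r}|x_k^S|^{-1}.$$
The right hand side depends only on $(x_0,\dots,x_{n-2})$, and it is at least $1-\beta$ on $P$. By Lemma \ref{roots}, its average over $(bS)^{n-1}$ is at most $\eps_n+\omega\sum_r\tau^{2(n-n/r)}$.
\end{proof}

To study the fibres, take $x\in X$ and $s\in aS$, and assume that $\langle x_k,s\rangle=A$ for some $k\leq n-2$. Put $\tilde s=(1,\dots,1,s)\sigma\in V_1$. For the rest of this section we no longer read the indices of $x$ modulo $n$: we define $x_t$ for all $t\in\Z$ by the rule $x_{t+n}=sx_ts^{-1}$. The group $H=\langle x,\tilde s\rangle$ contains
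$$\tilde s^{\,n}=(s,\dots,s)\quad\text{and}\quad\tilde s^{\,t}x\tilde s^{\,-t}=(x_t,\dots,x_{t+n-1}),$$
so $H_0=A$. If $H=G$, then $x\tilde s\in Y$, that is,
\begin{equation}\label{good}
x_0\cdots x_{n-1}s\in T.
\end{equation}
Otherwise, by Lemma \ref{diag} and \eqref{norm}, there exist $r$ and $\varphi\in\aut(S)$ such that
\begin{equation}\label{bad}
s^\varphi=s\quad\text{and}\quad x_{t+d}=x_t^\varphi\ \text{ for all }t\in\Z.
\end{equation}
When $x_0,\dots,x_{n-2}$ and $s$ are fixed, at most $|T|$ values of $x_{n-1}$ satisfy \eqref{good}.

\begin{lemma}\label{fibthree}
If $n\geq3$, then $\alpha\leq\big((1+h)\pi+1/60\big)\beta$.
\end{lemma}

\begin{proof}
Fix $(x_0,\dots,x_{n-2})\in P$, and assume that $x_k\neq1$ for some $k$ with $0\leq k\leq n-2$ and $k\neq n/2-1$. By Theorem \ref{spread} and Lemma \ref{gasch}, there is $s\in aS$ with $\langle x_k,s\rangle=A$. Suppose that \eqref{bad} holds for a given $r$. By the choice of $k$, one of $k+d$ and $k-d$ is not congruent to $-1$ modulo $n$. So one of $x_{k+d}=x_k^\varphi$ and $x_{k-d}=x_k^{\varphi^{-1}}$ is independent of $x_{n-1}$. Since $\varphi$ centralizes $s$ and $\langle x_k,s\rangle=A$, this determines $\varphi$, and hence also $x_{n-1}=x_{n-1-d}^\varphi$. Therefore the fibre of $X$ over our point has at most $|T|+h\leq(1+h)|T|$ elements.

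The elements of $X$ that we have not counted have $x_k=1$ for all $k\notin\{n/2-1,n-1\}$ with $0\leq k<n$. Their number is at most $|S|$ if $n$ is odd and at most $|S|^2$ if $n$ is even, so in any case at most $|S|^{n-2}$. Thus $\alpha\leq(1+h)\pi\beta+|S|^{-2}$, and $|S|^{-2}\leq\beta/60$ because $T$ is not empty.
\end{proof}

\begin{lemma}\label{fibtwo}
If $n=2$, then $\alpha\leq1.55\,\pi\beta$.
\end{lemma}

\begin{proof}
Since $|S|>1000$, the group $A$ has a witness $s\in aS$. It generates $A$ together with an involution, so $s^2\neq1$. Conjugation by $g$ interchanges the two coordinates up to conjugacy, so $P$ contains non-trivial elements. Let $x_0$ be one of them and let $U=\{u\mid(x_0,u)\in X\}$. Replacing $s$ by a conjugate, we may assume $\langle x_0,s\rangle=A$. Put $C=C_{\aut(S)}(s)$, and let $U_0$ be the set of the $u\in U$ such that $(x_0,u)$ satisfies \eqref{bad}. Then $|U\setminus U_0|\leq|T|$.

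Each $u\in U_0$ has the form $x_0^\varphi$, where $\varphi\in C$ and $x_0^{\varphi^2}=sx_0s^{-1}$, so that $\varphi^2=s^{-1}$. Inversion maps the square roots of $s^{-1}$ in $C$ to those of $s\neq s^{-1}$. Hence $|U_0|\leq|C|/2$. Moreover $u$ and $u^s$ cannot both lie in $U_0$: the automorphism corresponding to $u^s$ would be $\varphi s$, whose square is $s$.

We claim that $T\neq\{1\}$. Assume the contrary, and take $u\in U$. If $u=1$, then $u\notin U_0$, and \eqref{good} gives $x_0s=1$, which is absurd. So $u\neq1$. Since $b^2a\in S$, we have $A=S\langle u\rangle$, and hence $u^A=u^S\subseteq U$. This class has more than two elements, and at most one of them lies outside $U_0$. So it contains an element $w$ with $w,w^s\in U_0$, a contradiction.

For $z\in SC$, the element $(z,z)$ induces an automorphism belonging to $K$, so $T$ is invariant under $SC\geq A$. Since $s$ is a witness and $T\neq\{1\}$, some element of $T$ generates $A$ with $s$. By \eqref{cent} we get $|T|\geq|C|$, and consequently $|U|\leq3|T|/2$.

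It remains to count the elements of $X$ of the form $(1,u)$. They are as many as those of the form $(u,1)$, hence at most $|P|$. If there are any, then $V_i=V_0$. Moreover, for a suitable choice of $s$ in its class, $\tilde s$ is adjacent to some $(u,1)\in X$, since such an element cannot satisfy \eqref{bad}. So $s\in T$. As $|C_A(s)|\leq|s^A|$ by \eqref{cent}, we get $|T|\geq\sqrt{|A|}>31$. In any case $|X|\leq(3/2+1/31)|P||T|$.
\end{proof}

\begin{thm}\label{powers}
Let $G$ be a finite insoluble group all of whose proper quotients are cyclic. If the socle of $G$ is not simple, then $\Gamma(G)$ is Hamiltonian.
\end{thm}

\begin{proof}
By Proposition \ref{crit} and Lemma \ref{base}, we only have to exclude the existence of an obstruction $X$. We show that $\alpha<\beta/2$, in contradiction with \eqref{basic}.

Assume $n\geq3$ and put $v=\lfloor n/3\rfloor$. We have $\beta<4\eps(G)<1/2$. So Lemmas \ref{num} and \ref{proj}, together with \eqref{arith}, give
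$$(1+h)\pi\leq2(1+v)\left(1+\frac v6\right)0.09^{\,v}\leq0.42.$$
By Lemma \ref{fibthree} we obtain $\alpha<\beta/2$.

Assume $n=2$. By \eqref{basic} and Lemmas \ref{num} and \ref{base},
$$\alpha<1/4,\qquad\alpha(1-2\alpha)<\eps_3+1/300,$$
and by Lemma \ref{proj} we have $\pi(1-\beta)\leq\eps_2+1/60$. Since $\eps_3\leq0.09$, we get $\alpha<1/8$ and $\beta<1/4$. So $\pi<0.29$ if $\eps_2\leq1/5$. Otherwise $\eps_2\leq0.275$ and $\eps_3\leq1/30$; then $\alpha<1/24$, $\beta<1/12$ and $\pi<0.32$. In both cases Lemma \ref{fibtwo} gives $\alpha\leq0.496\,\beta<\beta/2$.
\end{proof}

\section{The possible exceptions to the conjecture}

We can now collect the results of the previous sections.

\begin{thm}\label{main}
There exists an absolute constant $c_0$ with the following property. Let $G$ be a finite group with $|G|\geq4$, all of whose proper quotients are cyclic. Then $\Gamma(G)$ has a Hamiltonian cycle, except possibly when $S<G\leq\aut(S)$ for a simple group $S$ of Lie type with $10^6<|S|\leq c_0$.
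\end{thm}

\begin{proof}
If $G$ is soluble, this is \cite[Proposition 1.1]{bglmn}. Otherwise, by Theorem \ref{powers}, we may assume that $G$ is almost simple, and by Theorem \ref{simple} that it is not simple. Theorems \ref{small} and \ref{sym} cover the groups whose socle is sporadic, alternating or of order at most $10^6$. So the socle is of Lie type, and Proposition \ref{large} completes the proof.
\end{proof}

\begin{cor}\label{dich}
If $G$ is a sufficiently large finite group, the following are equivalent.
\begin{enumerate}
\item Every proper quotient of $G$ is cyclic.
\item $\Gamma(G)$ has no isolated vertices.
\item $\Gamma(G)$ has a Hamiltonian cycle.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{main}, (1) implies (3), and clearly (3) implies (2). If a non-trivial element of a normal subgroup $N$ is adjacent to $y$, then $G/N=\langle yN\rangle$; so (2) implies (1).
\end{proof}

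The groups left open by Theorem \ref{main} satisfy $\eps(G)\leq1/5$, by Theorem \ref{prob}. So, by Proposition \ref{crit}, a negative answer to the following question would complete the proof of Conjecture \ref{conj}.

\begin{question}
Let $S$ be a simple group of Lie type with $|S|>10^6$, and let $S<G\leq\aut(S)$ with $G/S$ cyclic. Can $G$ contain an obstruction?
\end{question}

\end{document}
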